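\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nodal domains and measurable coefficients]{The Courant and Pleijel bounds for elliptic operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Pleijel's nodal domain theorem for elliptic operators in divergence form with measurable coefficients. In particular, Courant's bound holds for all but finitely many eigenvalues, although unique continuation may fail. The coefficients may be degenerate and unbounded, and we find the sharp threshold for their integrability exponents. In the uniformly elliptic case, the exceptional indices lie in a number of dyadic intervals that is bounded in terms of the domain and the ellipticity constant alone.
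\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set and consider the eigenvalue problem
\begin{equation}\label{eq:problem}
-\nabla\cdot a\nabla u=\lambda\, b\, u \quad\text{in}\ \Omega\,,\qquad u=0\quad\text{on}\ \partial\Omega\,,
\end{equation}
with a positive definite symmetric matrix $a(x)$ and a positive density $b(x)$. We write $\lambda_1\leq\lambda_2\leq\ldots$ for its eigenvalues, repeated according to multiplicity, and $\nu_k$ for the largest number of nodal domains of an eigenfunction with eigenvalue $\lambda_k$.

For the Laplacian there are two classical bounds on $\nu_k$. Courant \cite{C} showed that, for connected $\Omega$,
\begin{equation}\label{eq:courant}
\nu_k\leq k\,,
\end{equation}
and the method of Pleijel \cite{Pl} gives
\begin{equation}\label{eq:pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma_d:=\frac{1}{\mathcal W_d\,(C_d^{\rm FK})^{d/2}}\,.
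\end{equation}
Here $\mathcal W_d=(2\pi)^{-d}|B_1|$ is the constant in Weyl's law and $C_d^{\rm FK}$ is the first Dirichlet eigenvalue of a ball of unit volume. B\'erard and Meyer \cite{BM} proved that $\gamma_d<1$ for all $d\geq2$ and carried \eqref{eq:pleijel} over to smooth manifolds. The constant can be lowered by taking into account that balls do not tile \cite{Bou,St}. What the argument really involves is the constant of a spectral partition problem \cite[Section 10.2.5]{BH}.

Problem \eqref{eq:problem} makes sense for bounded measurable, uniformly elliptic coefficients, and its eigenfunctions are then continuous by the De Giorgi--Nash theorem. Courant's proof, however, uses unique continuation. For $d\geq3$ this property fails already for H\"older continuous coefficients \cite{Mi}, and there may even be compactly supported eigenfunctions \cite{Fi}. Alessandrini \cite{Al} proved \eqref{eq:courant} for bounded measurable coefficients in the plane. For $d\geq3$ he obtained $\nu_k\leq2(k-1)$, $k\geq2$, when $a$ is H\"older continuous, and left the validity of \eqref{eq:courant} open. Without any continuity, one knows that $\nu_k$ is at most the number of eigenvalues not exceeding $\lambda_k$; see \cite{KS}. Together with the Weyl law of Birman and Solomyak \cite{BS} this gives $\limsup\nu_k/k\leq1$, which does not imply \eqref{eq:courant}, even for large $k$.

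Pleijel's theorem has been extended to several nonsmooth situations. L\'ena \cite{Le} treated the Neumann problem in $C^{1,1}$ domains. De Ponti, Farinelli and Violo \cite{DFV} treated uniform domains and noncollapsed RCD spaces, and used their result to obtain \eqref{eq:courant} for large $k$ without unique continuation. Frank and Helffer \cite{FH} treated operators whose ellipticity degenerates on a linear subspace or on the boundary. In all these works there is an open set of almost full measure on which the operator is, at small scales, uniformly close to one with constant coefficients. For measurable coefficients there need not be any such open set.

In this paper we prove \eqref{eq:pleijel} without any continuity assumption. This answers the question left open in \cite{Al} affirmatively for all but finitely many $k$. We make no assertion about the remaining indices. Uniform ellipticity is not needed. It suffices that
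$$
a\in L^1_{\rm loc}\,,\qquad a^{-1}\in L^s\,,\qquad b\in L^r\,,\qquad \frac1r+\frac1s\leq\frac2d\,,\qquad r>1
$$
(Theorem \ref{main}), while for $1/r+1/s>2/d$ no bound with a constant less than one is possible (Theorem \ref{sharp}).

Our second result is uniform in the coefficients. The index from which on Pleijel's bound holds cannot be estimated in terms of the ellipticity constant, since the coefficients may oscillate at the wavelength of any given eigenfunction. We show that this can happen only at boundedly many scales. The indices that violate Pleijel's bound by a fixed amount, and in particular those that violate \eqref{eq:courant}, are contained in $M$ dyadic intervals, where $M$ depends on the coefficients only through the ellipticity constant (Theorem \ref{mainunif}). We have not found a statement of this kind in the literature, even for smooth coefficients.

The proofs have three ingredients. The first is a bracketing argument. Instead of estimating the volume of each nodal domain, we assign it to a cube of a grid and count disjointly supported functions in that cube, with no boundary condition. This requires no cut-off functions and therefore no upper bound on $a$. The second is a weighted Faber--Krahn inequality with a non-sharp constant. As in \cite{Le,FH}, such an inequality serves to discard the part of $\Omega$ where no comparison with the Laplacian is available. The third is a compactness argument in the remaining cubes. For a fixed operator it is carried out at Lebesgue points. For the uniform result we use the subadditive effective matrices of homogenization theory \cite{DM} and a pigeonhole argument over scales, an idea familiar from \cite{AS,AKM}. No periodicity or stationarity is needed.

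\section{Main results}\label{sec:main}

\subsection{Pleijel's bound for measurable coefficients}

All functions in this paper are real-valued. We call functions \emph{disjoint} if their pairwise products vanish almost everywhere.

\begin{assumption}\label{ass}
The set $\Omega\subset\R^d$, $d\geq2$, is nonempty, bounded and open. The coefficients $a$ and $b$ are measurable, $a(x)$ is symmetric and positive definite, and $b(x)>0$. Moreover, $a\in L^1_{\rm loc}(\Omega)$, $a^{-1}\in L^s(\Omega)$ and $b\in L^r(\Omega)$, where $1\leq s\leq\infty$, $1<r\leq\infty$ and $1/r+1/s\leq2/d$.
\end{assumption}

The condition $r>1$ is automatic for $d\geq3$. Local integrability of $a$ says precisely that the form
$$
h[u]:=\int_\Omega a\nabla u\cdot\nabla u\,dx
$$
is finite on $C^\infty_c(\Omega)$. Let $V$ be the completion of $C_c^\infty(\Omega)$ in the norm $h^{1/2}$. We shall see in Section \ref{sec:fk} that $V$ is a subspace of $W^{1,1}_0(\Omega)$ and is compactly embedded in $L^2(\Omega,b\,dx)$. Thus \eqref{eq:problem}, understood weakly in $V$, has discrete spectrum.

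At this level of generality eigenfunctions need not be continuous. We therefore let $\nu(u)$ be the supremum of all $n$ for which there are pairwise disjoint measurable sets $D_1,\ldots,D_n$ with $0\neq u\1_{D_i}\in V$; compare \cite{KS}. If $u$ is continuous in $\Omega$, then every component of $\{u\neq0\}$ is such a set (Lemma \ref{nodal}). Hence an upper bound on $\nu(u)$ is an upper bound on the usual number of nodal domains. From now on $\nu_k$ denotes the supremum of $\nu(u)$ over all eigenfunctions with eigenvalue $\lambda_k$.

Let $n(R)$ be the largest number of disjoint nonzero functions $v\in H^1_0((0,R)^d)$ with $\int|\nabla v|^2\leq\int v^2$, and put
$$
\mathcal P_d:=\sup_{R>0}\frac{n(R)}{R^d}\,,\qquad \gamma_d^*:=\frac{\mathcal P_d}{\mathcal W_d}\,.
$$
By the Faber--Krahn inequality, each of these functions is nonzero on a set of measure at least $(C_d^{\rm FK})^{d/2}$. Therefore
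$$
\gamma_d^*\leq\gamma_d<1\,.
$$

\begin{theorem}\label{main}
Under Assumption \ref{ass},
$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma_d^*\,.
$$
In particular, $\nu_k<k$ for all but finitely many $k$.
\end{theorem}

For $b=1$ the assumption reads $a\in L^1_{\rm loc}$ and $a^{-1}\in L^{d/2}$. The threshold for the exponents cannot be improved.

\begin{theorem}\label{sharp}
Let $d\geq 2$ and $r,s\in[1,\infty]$ with $1/r+1/s>2/d$, and let $\Omega$ be a half-ball. There are coefficients $a$ and $b$, smooth and positive in $\Omega$, with $a^{-1}\in L^s(\Omega)$ and $b\in L^r(\Omega)$, such that \eqref{eq:problem} has discrete spectrum and $\limsup_{k\to\infty}\nu_k/k\geq1$.
\end{theorem}

The only case covered by neither theorem is $d=2$, $r=1$, $s=\infty$.

\subsection{A bound that is uniform in the coefficients}

For $\Lambda\geq1$ let $\mathcal C_\Lambda(\Omega)$ be the set of measurable pairs $(a,b)$, with $a$ symmetric, such that $\Lambda^{-1}\leq a\leq\Lambda$ and $\Lambda^{-1}\leq b\leq\Lambda$ in $\Omega$.

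\begin{theorem}\label{mainunif}
Let $\Omega\subset\R^d$, $d\geq2$, be nonempty, bounded and open, and let $\Lambda\geq1$ and $\epsilon>0$. There is an $M=M(\Omega,\Lambda,\epsilon)<\infty$ such that, for every $(a,b)\in\mathcal C_\Lambda(\Omega)$, the set
$$
\{k:\ \nu_k>(\gamma_d^*+\epsilon)\,k\}
$$
is contained in a union of at most $M$ intervals $[2^i,2^{i+1})$. In particular,
$$
\sup_{(a,b)\in\mathcal C_\Lambda(\Omega)}\ \sum_{k:\ \nu_k\geq k}\frac1k<\infty\,.
$$
\end{theorem}

Our proof uses compactness and gives no explicit value of $M$. The position of the intervals, unlike their number, cannot be controlled.

\begin{proposition}\label{nothreshold}
Let $\Omega=(0,1)^d$ and $\Lambda=(4d)^{2d}$. For every $n\in\N$ there is a pair $(a,b)\in\mathcal C_\Lambda(\Omega)$ such that $\nu_k\geq k$ for $k=n^d$.
\end{proposition}

\subsection{Outline of the paper}

In Section \ref{sec:strategy} we deduce Theorems \ref{main} and \ref{mainunif} from five lemmas. These are proved in Sections \ref{sec:fk}, \ref{sec:const} and \ref{sec:almost}. Section \ref{sec:ext} concerns potentials, manifolds, other boundary conditions and the value of $\gamma_2^*$. Theorem \ref{sharp} and Proposition \ref{nothreshold} are proved in Section \ref{sec:sharp}.

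\section{Proof strategy of the main results}\label{sec:strategy}

After a translation and a dilation we may assume that $\Omega\subset Q_0:=(0,1)^d$. Since $\Omega$ is bounded, we may also decrease $s$ and assume that
\begin{equation}\label{eq:critical}
\frac1r+\frac1s=\frac2d\,.
\end{equation}
Functions in $V$ are extended by zero. Cubes are open and parallel to the axes, and partitions are understood up to null sets.

\subsection{Two counting functions}

Let $Q\subset Q_0$ be a cube and $\lambda>0$. A \emph{$\lambda$-cell in $Q$} is a function $v\in W^{1,1}(Q)$ that vanishes almost everywhere outside $\Omega$ and satisfies
$$
0<\int_{Q\cap\Omega} b\,v^2\,dx<\infty\,,\qquad \int_{Q\cap\Omega} a\nabla v\cdot\nabla v\,dx\leq\lambda\int_{Q\cap\Omega} b\,v^2\,dx\,.
$$
No condition is imposed on $\partial Q$. Let $P(Q,\lambda)$ be the largest number of disjoint $\lambda$-cells in $Q$. Let $N(Q,\lambda)$ be the largest dimension of a subspace of $C_c^\infty(Q\cap\Omega)$ on which $h[v]-\lambda\int b\,v^2$ is negative definite. Both functions are nondecreasing in $\lambda$. By the variational principle, $N(Q_0,\lambda)$ is the number of eigenvalues of \eqref{eq:problem} below $\lambda$.

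Let $u$ be an eigenfunction with eigenvalue $\lambda$ and let $0\neq v=u\1_D\in V$. Then $\nabla v=\1_D\nabla u$, because the gradient of a Sobolev function vanishes almost everywhere on its zero set. Testing \eqref{eq:problem} with $v$ shows that $v$ is a $\lambda$-cell in $Q_0$. Hence
\begin{equation}\label{eq:basic}
\nu_k\leq P(Q_0,\lambda_k)\,,\qquad k>N(Q_0,\lambda_k)\,.
\end{equation}

For every partition of $Q_0$ into finitely many cubes $Q$ we have
\begin{equation}\label{eq:bracket}
P(Q_0,\lambda)\leq\sum_Q P(Q,\lambda)\,,\qquad N(Q_0,\lambda)\geq\sum_Q N(Q,\lambda)\,.
\end{equation}
The second inequality follows by taking direct sums. For the first, note that both integrals in the definition of a cell are additive. Thus every $\lambda$-cell in $Q_0$ restricts to a $\lambda$-cell in at least one of the cubes, and restrictions of disjoint functions are disjoint.

In the special case $\Omega=Q=Q_0$ we write $P[a,b](\lambda)$ and $N[a,b](\lambda)$, in order to display the coefficients. If $Q=z+\ell Q_0\subset\Omega$, then by scaling
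\begin{equation}\label{eq:scaling}
P(Q,\lambda)=P[a(z+\ell\,\cdot),b(z+\ell\,\cdot)](\ell^2\lambda)\,,
\end{equation}
and likewise for $N$.

Our first lemma is a crude bound that is valid in every cube. Define $w\in L^1(\R^d)$ by $w=0$ outside $\Omega$ and, in $\Omega$, by
$$
w:=\begin{cases}
b^r+|a^{-1}|^s & \text{if}\ r,s<\infty\,,\\
\|b\|_\infty^{d/2}\,|a^{-1}|^{d/2} & \text{if}\ r=\infty\,,\\
\|a^{-1}\|_\infty^{d/2}\,b^{d/2} & \text{if}\ s=\infty\,,
\end{cases}
$$
where $|a^{-1}|$ is the operator norm.

\begin{lemma}\label{crude}
There is a constant $C=C(d,s)$ such that, for every cube $Q\subset Q_0$ and every $\lambda>0$,
$$
P(Q,\lambda)\leq1+C\lambda^{d/2}\int_Q w\,dx\,.
$$
\end{lemma}

The second lemma concerns constant coefficients. For a positive definite matrix $A$ and a number $B>0$ put $m(A,B):=B^{d/2}(\det A)^{-1/2}$.

\begin{lemma}\label{const}
For constant coefficients $A$ and $B$,
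\begin{align*}
\limsup_{\tau\to\infty}\tau^{-d/2}P[A,B](\tau)&\leq\mathcal P_d\,m(A,B)\,,\\
\lim_{\tau\to\infty}\tau^{-d/2}N[A,B](\tau)&=\mathcal W_d\,m(A,B)\,.
\end{align*}
\end{lemma}

\subsection{Proof strategy for a fixed operator}

Divide $Q_0$ into $n^d$ cubes of side length $1/n$ and let $Q_n(x)$ be the one containing $x$. For almost every $x$ it is defined for all $n$.

\begin{lemma}\label{lebesgue}
For almost every $x\in\Omega$ and every $T>0$ one has, for all sufficiently large $n$,
\begin{align*}
P(Q_n(x),Tn^2)&\leq P[a(x),b(x)](T)\,,\\
N(Q_n(x),Tn^2)&\geq N[a(x),b(x)](T)\,.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu:=\int_\Omega m(a(x),b(x))\,dx>0$. This number is finite by \eqref{eq:critical} and H\"older's inequality, since $m(a,b)\leq(b|a^{-1}|)^{d/2}$. In view of \eqref{eq:basic} it suffices to show that
\begin{equation}\label{eq:asymp}
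\limsup_{\lambda\to\infty}\frac{P(Q_0,\lambda)}{\lambda^{d/2}}\leq\mathcal P_d\,\mu\,,\qquad
\liminf_{\lambda\to\infty}\frac{N(Q_0,\lambda)}{\lambda^{d/2}}\geq\mathcal W_d\,\mu\,.
\end{equation}
Fix $T\in\N$. By monotonicity, both limits may be computed along the sequence $\lambda=Tn^2$.

Put $F_n(x):=T^{-d/2}P(Q_n(x),Tn^2)$. By \eqref{eq:bracket} and Lemma \ref{crude},
$$
\frac{P(Q_0,Tn^2)}{(Tn^2)^{d/2}}\leq\int_{Q_0}F_n\,dx\,,\qquad F_n\leq T^{-d/2}+C\,\overline w_n\,,
$$
where $\overline w_n(x)$ is the mean of $w$ over $Q_n(x)$. We have $\overline w_n\to w$ in $L^1(Q_0)$ and almost everywhere. Fatou's lemma, applied to $T^{-d/2}+C\overline w_n-F_n$, therefore gives
$$
\limsup_{\lambda\to\infty}\frac{P(Q_0,\lambda)}{\lambda^{d/2}}\leq\int_{Q_0}G_T\,dx\,,\qquad G_T:=\limsup_{n\to\infty}F_n\leq T^{-d/2}+Cw\,.
$$
As $T\to\infty$, the function $G_T$ tends to zero almost everywhere outside $\Omega$. By Lemmas \ref{lebesgue} and \ref{const}, we have $\limsup_{T\to\infty} G_T\leq\mathcal P_d\,m(a,b)$ almost everywhere in $\Omega$. Since $G_T\leq1+Cw$, a second application of Fatou's lemma yields the first inequality in \eqref{eq:asymp}.

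Similarly, \eqref{eq:bracket} and Fatou's lemma give
$$
\liminf_{\lambda\to\infty}\frac{N(Q_0,\lambda)}{\lambda^{d/2}}\geq\int_\Omega T^{-d/2}\liminf_{n\to\infty}N(Q_n(x),Tn^2)\,dx\,.
$$
By Lemmas \ref{lebesgue} and \ref{const}, the lower limit of the integrand as $T\to\infty$ is at least $\mathcal W_d\,m(a,b)$. This gives the second inequality in \eqref{eq:asymp}, which is the easy half of Weyl's law; compare \cite{BS}.
\end{proof}

\subsection{Proof strategy for the uniform bound}

Let $(a,b)\in\mathcal C_\Lambda(\Omega)$, extended by $(I,1)$ to $Q_0\setminus\Omega$. The rate of convergence at Lebesgue points is not uniform in this class, so we replace the values of the coefficients by coarse-grained ones. For a cube $Q\subset Q_0$ let $b_Q$ be the mean of $b$ over $Q$, and define a symmetric matrix $a_Q$ by
\begin{equation}\label{eq:aq}
a_Q\xi\cdot\xi:=\min\left\{\frac1{|Q|}\int_Q a\nabla u\cdot\nabla u\,dx:\ u-\xi\cdot x\in H^1_0(Q)\right\}.
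\end{equation}
The right side is a quadratic form because the minimizer depends linearly on $\xi$. Jensen's inequality and the choice $u=\xi\cdot x$ show that $\Lambda^{-1}\leq a_Q\leq\Lambda$.

Let $c_j$ be the function on $Q_0$ that equals $(a_Q,b_Q)$ on each dyadic cube $Q$ of side length $2^{-j}$. With the norm $|(A,B)|^2:=\tr A^2+B^2$, put
$$
e_j:=\int_{Q_0}|c_j|^2\,dx\leq(d+1)\Lambda^2\,.
$$

\begin{lemma}\label{submart}
For $l\geq j\geq0$ one has $\int_{Q_0}|c_l-c_j|^2\,dx\leq e_l-e_j$.
\end{lemma}

The last lemma says that Pleijel's bound holds in any cube in which two widely separated scales have nearly the same coarse-grained coefficients.

\begin{lemma}\label{goodcube}
Let $\Lambda\geq1$ and $\epsilon>0$. For every sufficiently large $T$, depending only on $d$, $\Lambda$ and $\epsilon$, there is an $L=L(d,\Lambda,\epsilon,T)\in\N$ with the following property. If $(a,b)\in\mathcal C_\Lambda(\Omega)$ and if $Q\subset\Omega$ is a dyadic cube of side length $2^{-j}$ with
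\begin{equation}\label{eq:good}
\frac1{|Q|}\int_Q|c_{j+L}-c_j|^2\,dx\leq\frac1L\,,
\end{equation}
then $P(Q,\lambda)\leq(\gamma_d^*+\epsilon)N(Q,\lambda)$ for all $\lambda\in[4^jT,4^{j+1}T]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainunif}]
In this proof, constants $C$ depend only on $\Omega$ and $\Lambda$. Choose $T$ and $L$ as in Lemma \ref{goodcube}, with $T^{-d/2}\leq\epsilon$. Let $\lambda\in I_j:=[4^jT,4^{j+1}T]$, where $j\geq0$, and divide $Q_0$ into dyadic cubes of side length $2^{-j}$. Call a cube good if it lies in $\Omega$ and satisfies \eqref{eq:good}, and bad otherwise.

By Chebyshev's inequality and Lemma \ref{submart}, the part of $\Omega$ covered by bad cubes has measure at most $\omega_j+L(e_{j+L}-e_j)$, where
$$
\omega_j:=\big|\{x\in\Omega:\ \dist(x,\Omega^c)\leq\sqrt d\,2^{-j}\}\big|\,.
$$
The number of bad cubes is at most $2^{jd}\leq\epsilon\lambda^{d/2}$. We use Lemma \ref{goodcube} in the good cubes. In the bad ones we use Lemma \ref{crude} with $r=\infty$ and $s=d/2$, so that $w\leq\Lambda^d\1_\Omega$. By \eqref{eq:bracket},
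$$
P(Q_0,\lambda)\leq(\gamma_d^*+\epsilon)N(Q_0,\lambda)+C\big(\epsilon+\omega_j+L(e_{j+L}-e_j)\big)\lambda^{d/2}\,.
$$

Call $j$ exceptional if $\omega_j>\epsilon$ or $L(e_{j+L}-e_j)>\epsilon$. The sequence $\omega_j$ tends to zero and does not depend on the coefficients. The sequence $e_j$ is nondecreasing by Lemma \ref{submart}, so
$$
\sum_{j\geq0}(e_{j+L}-e_j)\leq L(d+1)\Lambda^2\,.
$$
Thus the number of exceptional $j$ is bounded in terms of $\Omega$, $\Lambda$ and $\epsilon$. For all $\lambda\geq T$ outside the corresponding intervals $I_j$ we have
\begin{equation}\label{eq:unif}
P(Q_0,\lambda)\leq(\gamma_d^*+\epsilon)N(Q_0,\lambda)+C\epsilon\lambda^{d/2}\,.
\end{equation}

Comparison with the Laplacian in $Q_0$ and in a cube contained in $\Omega$ gives $C^{-1}k\leq\lambda_k^{d/2}\leq Ck$ for all $k$. Hence \eqref{eq:basic} and \eqref{eq:unif} imply $\nu_k\leq(\gamma_d^*+C\epsilon)k$, unless $\lambda_k<T$ or $\lambda_k\in I_j$ with $j$ exceptional. By the same two-sided bound, each of these conditions confines $k$ to a number of dyadic intervals that is bounded independently of $j$ and of the coefficients. Replacing $\epsilon$ by $\epsilon/C$ proves the first assertion.

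The second assertion follows by taking $\epsilon<1-\gamma_d^*$, since the sum of $1/k$ over a dyadic interval is at most one.
\end{proof}

\section{A weighted Faber--Krahn inequality}\label{sec:fk}

In this section we prove Lemma \ref{crude} and the facts about $V$ that were used in Section \ref{sec:main}. Reducing weighted Sobolev inequalities to unweighted ones by H\"older's inequality is a standard device; see, for instance, \cite{Tr}.

\begin{proposition}\label{fk}
Let $U\subset\R^d$ be bounded, open and convex. Let $v\in W^{1,1}(U)$ vanish almost everywhere outside $\Omega$, and assume that $E:=\{v\neq0\}$ satisfies $|E|\leq|U|/2$. Then
\begin{equation}\label{eq:fk}
\int_E b\,v^2\,dx\leq C\left(\int_E w\,dx\right)^{2/d}\int_E a\nabla v\cdot\nabla v\,dx\,.
\end{equation}
The constant depends only on $s$ and $U$, and is invariant under translations and dilations of $U$.
\end{proposition}

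\begin{proof}
Define $p$ and $q$ by $1/p=1/2+1/(2s)$ and $1/q=1/2-1/(2r)$. By \eqref{eq:critical} and $r>1$ we have $1/q=1/p-1/d>0$, so that $1\leq p<d$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_E b\,v^2\leq\|b\|_{L^r(E)}\|v\|_q^2\,,\qquad \|\nabla v\|_p^2\leq\|a^{-1}\|_{L^s(E)}\int_E a\nabla v\cdot\nabla v\,.
\end{equation}
Since $v$ vanishes on half of $U$, the Sobolev--Poincar\'e inequality gives $\|v\|_q\leq C\|\nabla v\|_p$ with a scale invariant constant. Finally,
$$
\|b\|_{L^r(E)}\|a^{-1}\|_{L^s(E)}\leq\left(\int_E w\,dx\right)^{2/d}
$$
by \eqref{eq:critical} and the definition of $w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crude}]
In a family of disjoint $\lambda$-cells in $Q$, at most one is nonzero on more than half of $Q$. For each of the others, \eqref{eq:fk} gives $\int_{\{v\neq0\}}w\geq(C\lambda)^{-d/2}$. It remains to sum over the family.
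\end{proof}

By \eqref{eq:holder}, a sequence in $C^\infty_c(\Omega)$ that is Cauchy for $h$ converges in $W^{1,p}_0(\Omega)$ and in $L^2(\Omega,b\,dx)$. By Fatou's lemma it converges to the same limit with respect to $h$. This identifies $V$ with a space of functions.

If $u_n\rightharpoonup0$ in $V$, then $u_n\to0$ in $L^1$ by Rellich's theorem, and hence $\int b\min\{|u_n|,1\}^2\to0$. Also $\int b\,(|u_n|-1)_+^2\to0$ by \eqref{eq:fk}, since $|\{|u_n|>1\}|\to0$. Thus the embedding of $V$ in $L^2(\Omega,b\,dx)$ is compact.

\begin{lemma}\label{nodal}
If $u\in V$ is continuous in $\Omega$ and $D$ is a component of $\{u\neq0\}$, then $u\1_D\in V$.
\end{lemma}

\begin{proof}
By weak compactness, $V$ contains the $L^2(\Omega,b\,dx)$-limits of its bounded sequences. Composing functions in $C^\infty_c(\Omega)$ with smooth contractions that fix the origin, we deduce that $V$ is stable under truncations and under taking minima. We also deduce that a bounded $f\in V$ is such a limit of uniformly bounded functions in $C_c^\infty(\Omega)$. Since $a\in L^1_{\rm loc}$, it follows that $\zeta f\in V$ for all $\zeta\in C_c^\infty(\Omega)$.

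We may assume that $u>0$ in $D$. Let $\phi_n\in C_c^\infty(\Omega)$ converge to $u$ in $V$ and put $f_n:=\min\{(u-1/n)_+,(\phi_n)_+\}$. The set $D\cap\{u\geq1/n\}\cap\supp\phi_n$ is compact. If $\zeta\in C_c^\infty(D)$ equals one on this set, then $f_n\1_D=\zeta f_n\in V$. Moreover, $h[f_n\1_D]\leq h[u]+h[\phi_n]$ and $f_n\1_D\to u\1_D$ in $L^2(\Omega,b\,dx)$.
\end{proof}

\section{Constant coefficients}\label{sec:const}

We remove the cells near the boundary by the partition of unity used by L\'ena \cite{Le}.

\begin{proof}[Proof of Lemma \ref{const}]
The substitution $y=B^{1/2}A^{-1/2}x$ maps $Q_0$ onto a parallelepiped $U$ of volume $m(A,B)$ and turns the Rayleigh quotient into $\int_U|\nabla v|^2/\int_Uv^2$. The assertion about $N$ is therefore Weyl's law for the Dirichlet Laplacian in $U$.

Let $0<\eta<|U|/2$. Choose smooth functions $\chi_0$ and $\chi_1$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0$ has compact support in $U$ and $|U\cap\{\chi_1\neq0\}|\leq\eta$. With $K:=\sup(|\nabla\chi_0|^2+|\nabla\chi_1|^2)$, we have for $v\in H^1(U)$
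$$
\int_U|\nabla(\chi_0v)|^2+\int_U|\nabla(\chi_1v)|^2\leq\int_U|\nabla v|^2+K\int_Uv^2\,.
$$
Consider a family of disjoint functions $v$ with Rayleigh quotient at most $\tau$. For each of them there is an $i\in\{0,1\}$ such that $\chi_iv$ is nonzero and has Rayleigh quotient at most $\tau+K$. Let $n_i$ be the number of functions for which this holds with the index $i$.

By Proposition \ref{fk} for the Laplacian in $U$, each of the $n_1$ functions $\chi_1v$ is nonzero on a set of measure at least $c_U(\tau+K)^{-d/2}$. Hence $n_1\leq c_U^{-1}\eta\,(\tau+K)^{d/2}$.

The $n_0$ functions $\chi_0v$ belong to $H^1_0(U)$. After a dilation they are functions on $U':=(\tau+K)^{1/2}U$ with Rayleigh quotient at most one. Translates of $U'$ tile $\R^d$, and as $R\to\infty$ a cube of side length $R$ contains $(1+o(1))R^d/|U'|$ of the tiles. By the definition of $\mathcal P_d$, we conclude that $n_0\leq\mathcal P_d|U'|$. Altogether,
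$$
P[A,B](\tau)\leq\big(\mathcal P_d|U|+c_U^{-1}\eta\big)(\tau+K)^{d/2}\,.
$$
We let $\tau\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Almost constant coefficients}\label{sec:almost}

In this section we prove Lemmas \ref{lebesgue}, \ref{submart} and \ref{goodcube}. Integrals are over $Q_0$ unless indicated otherwise.

\subsection{Semicontinuity of the counting functions}

Let $(a_n,b_n)$ be coefficients on $Q_0$ satisfying Assumption \ref{ass}, with form domains $V_n$, and let $(A,B)$ be constant. We write $h_n[v]:=\int a_n\nabla v\cdot\nabla v$ and consider two properties, which amount to a version of $\Gamma$-convergence.
\begin{enumerate}
\item[(i)] Suppose that, along some subsequence, $0\leq v_n\in W^{1,1}(Q_0)$, $\int b_nv_n^2=1$ and $\limsup h_n[v_n]\leq\tau<\infty$. Then a further subsequence converges almost everywhere to a function $v\in H^1(Q_0)$ with $\int Bv^2=1$ and $\int A\nabla v\cdot\nabla v\leq\tau$.
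\item[(ii)] There are linear maps $S_n:C_c^\infty(Q_0)\to V_n$ such that, for every $f$, one has $h_n[S_nf]\to\int A\nabla f\cdot\nabla f$ and $\int b_n(S_nf)^2\to\int Bf^2$.
\end{enumerate}

\begin{proposition}\label{semicont}
Assume {\rm(i)} and {\rm(ii)}, and let $\tau_n\to\tau>0$. Then, for all sufficiently large $n$,
$$
P[a_n,b_n](\tau_n)\leq P[A,B](\tau)\,,\qquad N[a_n,b_n](\tau_n)\geq N[A,B](\tau)\,.
$$
\end{proposition}

\begin{proof}
The number $J:=P[A,B](\tau)$ is finite by Lemma \ref{crude}. Suppose that for infinitely many $n$ there are $J+1$ disjoint $\tau_n$-cells for $(a_n,b_n)$. We take absolute values, normalize, and apply (i) to each of them in turn. Disjointness is preserved under convergence almost everywhere. We obtain $J+1$ disjoint $\tau$-cells for $(A,B)$, a contradiction.

Next, let $F\subset C_c^\infty(Q_0)$ be a space of dimension $N[A,B](\tau)$ on which $\int(A\nabla f\cdot\nabla f-\tau Bf^2)$ is negative definite. By (ii), the quadratic forms $h_n[S_nf]-\tau_n\int b_n(S_nf)^2$ converge to this form on $F$. Since $F$ is finite dimensional, they are negative definite for large $n$. Then $S_n$ is injective on $F$, and the variational principle gives the second inequality.
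\end{proof}

\subsection{Lebesgue points}

\begin{proof}[Proof of Lemma \ref{lebesgue}]
Let $x\in\Omega$ be a common Lebesgue point of $a$, $a^{-1}$, $b$ and $w$ for which all the cubes $Q_n(x)$ are defined. Put $A:=a(x)$ and $B:=b(x)$. For large $n$ we have $Q_n(x)\subset\Omega$. Let $a_n$, $b_n$ and $w_n$ be the functions on $Q_0$ obtained from $a$, $b$ and $w$ by rescaling $Q_n(x)$ as in \eqref{eq:scaling}. Then
$$
a_n\to A\,,\quad a_n^{-1}\to A^{-1}\,,\quad b_n\to B\,,\quad w_n\to w(x)\qquad\text{in}\ L^1(Q_0)\,,
$$
and \eqref{eq:fk} holds in $Q_0$ for $a_n$, $b_n$, $w_n$ with a constant independent of $n$. By Proposition \ref{semicont} it suffices to check (i) and (ii). Property (ii) holds with $S_nf=f$. Let $v_n$ be as in (i).

\emph{Step 1. Compactness.} For $t>0$ we have
\begin{equation}\label{eq:level}
|\{v_n>t\}|\leq|\{b_n<B/2\}|+\frac2{Bt^2}\,,
\end{equation}
and the first term on the right side tends to zero. Hence there is a $t_0$ such that $|\{v_n>t_0\}|\leq1/2$ for large $n$. Moreover, $\|\nabla v_n\|_1^2\leq\|a_n^{-1}\|_1\,h_n[v_n]$ is bounded for large $n$. By Poincar\'e's inequality for $(v_n-t_0)_+$, the functions $v_n$ are bounded in $W^{1,1}(Q_0)$. A subsequence therefore converges in $L^1$ and almost everywhere to a function $v$.

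\emph{Step 2. No mass is lost.} For $t\geq t_0$, inequalities \eqref{eq:fk} and \eqref{eq:level} give
$$
\limsup_{n\to\infty}\int b_n(v_n-t)_+^2\leq C\tau\left(\frac{2w(x)}{Bt^2}\right)^{2/d}.
$$
On the other hand, $\int b_n\min\{v_n,t\}^2\to\int B\min\{v,t\}^2$. We apply the triangle inequality in $L^2(Q_0,b_n\,dx)$ to $v_n=\min\{v_n,t\}+(v_n-t)_+$ and let $n\to\infty$ and then $t\to\infty$. This shows that $\int Bv^2=1$.

\emph{Step 3. The energy.} For $\phi\in C_c^\infty(Q_0,\R^d)$ we have
$$
\left(\int v_n\,\nabla\cdot\phi\right)^2=\left(\int\nabla v_n\cdot\phi\right)^2\leq h_n[v_n]\int a_n^{-1}\phi\cdot\phi\,.
$$
In the limit we obtain $(\int v\,\nabla\cdot\phi)^2\leq\tau\int A^{-1}\phi\cdot\phi$. By duality, $\nabla v\in L^2$ and $\int A\nabla v\cdot\nabla v\leq\tau$.
\end{proof}

\subsection{Coarse-grained coefficients}

\begin{proof}[Proof of Lemma \ref{submart}]
Let $Q$ be a dyadic cube of side length $2^{-j}$, and let $(\overline a,\overline b)$ be the mean of $c_l$ over $Q$. Clearly $\overline b=b_Q$. The minimizers of \eqref{eq:aq} in the subcubes of side length $2^{-l}$ fit together to give a competitor in $Q$. Hence $\overline a\geq a_Q$. The product of two positive semidefinite matrices has nonnegative trace, so
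$$
\int_Q\langle c_j,c_l-c_j\rangle\,dx=|Q|\,\tr\big(a_Q(\overline a-a_Q)\big)\geq0\,.
$$
We sum over $Q$ and use the identity $|c_l-c_j|^2=|c_l|^2-|c_j|^2-2\langle c_j,c_l-c_j\rangle$.
\end{proof}

Steps 3 and 4 of the next proof are the method of oscillating test functions of Murat and Tartar \cite{MT}.

\begin{proof}[Proof of Lemma \ref{goodcube}]
\emph{Step 1. Reduction to a sequence.} We claim that there is a $T_0$ such that
\begin{equation}\label{eq:constunif}
P[A,B](\tau)\leq(\gamma_d^*+\epsilon)N[A,B](\tau)
\end{equation}
for all $\tau\geq T_0$ and all constant $(A,B)\in\mathcal C_\Lambda(Q_0)$. Choose $\kappa>1$ with $\kappa^{2d}\gamma_d^*<\gamma_d^*+\epsilon$. By compactness there are finitely many constant pairs $(A',B')$ such that each $(A,B)$ satisfies $\kappa^{-1}A'\leq A\leq\kappa A'$ and $\kappa^{-1}B'\leq B\leq\kappa B'$ for one of them. Then
$$
P[A,B](\tau)\leq P[A',B'](\kappa^2\tau)\,,\qquad N[A,B](\tau)\geq N[A',B'](\kappa^{-2}\tau)\,,
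$$
and the claim follows from Lemma \ref{const}.

Let $T\geq T_0$ and suppose that the lemma fails for every $L=n\in\N$. After rescaling the offending cubes to $Q_0$, we obtain $(a_n,b_n)\in\mathcal C_\Lambda(Q_0)$ and $\tau_n\in[T,4T]$ with
\begin{equation}\label{eq:contra}
P[a_n,b_n](\tau_n)>(\gamma_d^*+\epsilon)N[a_n,b_n](\tau_n)\,.
\end{equation}
Along a subsequence, $\tau_n\to\tau\geq T_0$, $(a_n)_{Q_0}\to A$ and $(b_n)_{Q_0}\to B$. Let $(A_n,B_n)$ be the step function obtained by coarse-graining $(a_n,b_n)$ at scale $2^{-n}$. By \eqref{eq:good},
$$
A_n\to A\,,\qquad B_n\to B\qquad\text{in}\ L^2(Q_0)\,.
$$
We shall verify (i) and (ii). Then Proposition \ref{semicont} and \eqref{eq:constunif} contradict \eqref{eq:contra}.

The functions $b_n-B_n$ are uniformly bounded and have mean zero on every dyadic cube of side length $2^{-n}$. Hence $b_n\to B$ weakly-$*$ in $L^\infty$, and consequently
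\begin{equation}\label{eq:mass}
\int b_nv_n^2\to\int Bv^2\qquad\text{whenever}\ v_n\to v\ \text{in}\ L^2(Q_0)\,.
\end{equation}

\emph{Step 2. Harmonic coordinates.} Fix $\xi\in\R^d$. Let $U_n$ be the minimizer in \eqref{eq:aq} for $a_n$ and $Q_0$, so that $\nabla\cdot a_n\nabla U_n=0$. Let $u_n$ be the function that coincides with the corresponding minimizer on each dyadic cube of side length $2^{-n}$. Both sequences are bounded in $H^1(Q_0)$. By Poincar\'e's inequality in the small cubes, $u_n\to\xi\cdot x$ in $L^2$. Since $u_n-U_n\in H^1_0(Q_0)$, we have
$$
h_n[u_n-U_n]=h_n[u_n]-h_n[U_n]=\int A_n\xi\cdot\xi\,dx-(a_n)_{Q_0}\xi\cdot\xi\to0\,.
$$
Thus $u_n-U_n\to0$ in $H^1$.

Let $Q$ be one of the small cubes and let $u'$ be the minimizer in $Q$ for another vector $\xi'$. Polarization of \eqref{eq:aq} and the equation for $u_n$ in $Q$ give
$$
|Q|\,(a_n)_Q\xi\cdot\xi'=\int_Qa_n\nabla u_n\cdot\nabla u'=\int_Qa_n\nabla u_n\cdot\xi'\,.
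$$
So $a_n\nabla u_n-A_n\xi$ has mean zero on each small cube. Being bounded in $L^2$, it tends weakly to zero. We conclude that
\begin{equation}\label{eq:corr}
U_n\to\xi\cdot x\,,\qquad a_n\nabla U_n\rightharpoonup A\xi\qquad\text{in}\ L^2(Q_0)\,.
\end{equation}
In particular, if $v_n$ is bounded in $H^1(Q_0)$ and converges to $v$ in $L^2$, and if $\psi\in C_c^\infty(Q_0)$, then
\begin{equation}\label{eq:divcurl}
\int\psi\,\nabla v_n\cdot a_n\nabla U_n=-\int v_n\nabla\psi\cdot a_n\nabla U_n\to\int\psi\,\nabla v\cdot A\xi\,.
\end{equation}

\emph{Step 3. Property {\rm(i)}.} Write $U_n^i$ for $U_n$ when $\xi$ is the $i$-th coordinate vector. For $\phi\in C_c^\infty(Q_0,\R^d)$ put $g_n:=\sum_i\phi_i\nabla U_n^i$. Applying \eqref{eq:divcurl} with $v_n=U_n^l$ and $\psi=\phi_i\phi_l$, we find
\begin{equation}\label{eq:gn}
\int a_ng_n\cdot g_n\to\int A\phi\cdot\phi\,.
\end{equation}
A sequence $v_n$ as in (i) is eventually bounded in $H^1$. A subsequence converges in $L^2$ and almost everywhere to some $v\in H^1$, and $\int Bv^2=1$ by \eqref{eq:mass}. From
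$$
h_n[v_n]\geq2\int\nabla v_n\cdot a_ng_n-\int a_ng_n\cdot g_n\,,
$$
together with \eqref{eq:divcurl} and \eqref{eq:gn}, we obtain $\tau\geq2\int A\nabla v\cdot\phi-\int A\phi\cdot\phi$. Letting $\phi\to\nabla v$ in $L^2$ proves (i).

\emph{Step 4. Property {\rm(ii)}.} For $f\in C_c^\infty(Q_0)$ put
$$
S_nf:=f+\sum_i(U_n^i-x_i)\,\partial_if\in H^1_0(Q_0)=V_n\,.
$$
With $g_n$ defined for $\phi=\nabla f$, we have $\nabla S_nf=g_n+\sum_i(U_n^i-x_i)\nabla\partial_if$. By \eqref{eq:corr}, the last sum tends to zero in $L^2$, and $S_nf\to f$ in $L^2$. Now (ii) follows from \eqref{eq:gn} and \eqref{eq:mass}.
\end{proof}

\section{Extensions and additional remarks}\label{sec:ext}

\subsubsection*{Potentials}
Theorem \ref{main} remains valid for the equation $-\nabla\cdot a\nabla u+qu=\lambda bu$ if $|q|\leq Kb$ for some constant $K$. Indeed, \eqref{eq:basic} is replaced by $\nu_k\leq P(Q_0,\lambda_k+K)$ and $k>N(Q_0,\lambda_k-K)$, and \eqref{eq:asymp} applies.

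\subsubsection*{Rough metrics and Neumann conditions}
Let $X$ be a compact smooth manifold of dimension $d\geq2$, possibly with boundary. Let $g$ be a measurable Riemannian metric with $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$ for a fixed smooth metric $g_0$. Weyl's law for such metrics is studied in \cite{BNR}. The conclusions of Theorems \ref{main} and \ref{mainunif} hold for the Laplacian of $g$ with Dirichlet or Neumann conditions, with $M$ depending only on $(X,g_0)$, $\Lambda$ and $\epsilon$.

To see this, use a smooth triangulation to partition $X$ into finitely many bi-Lipschitz images of $Q_0$. Pulling back the energy and the volume gives pairs $(a_i,b_i)\in\mathcal C_{\Lambda'}(Q_0)$, where $\Lambda'$ depends only on $\Lambda$ and the chosen maps. As in \eqref{eq:basic} and \eqref{eq:bracket},
$$
\nu_k\leq\sum_iP[a_i,b_i](\lambda_k)\,,\qquad k>\sum_iN[a_i,b_i](\lambda_k)\,.
$$
Since the cells counted by $P[a_i,b_i]$ satisfy no boundary condition, this is true for both problems. We apply \eqref{eq:asymp} and \eqref{eq:unif} with $\Omega=Q_0$ to each term and conclude as before, comparing $\lambda_k$ with the eigenvalues of $g_0$.

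\subsubsection*{The constant in the plane}
Let $\lambda_{\rm hex}$ be the first Dirichlet eigenvalue of the regular hexagon of unit area. According to the recent preprint of Zhang \cite[Theorem 1(i)]{Zh}, among any $n$ disjoint nonempty open subsets of the unit square there is one whose first eigenvalue is at least $n\lambda_{\rm hex}$. This result, which we use nowhere else, gives
$$
\gamma_2^*=4\pi/\lambda_{\rm hex}\approx0.676\,,
$$
to be compared with $\gamma_2\approx0.692$. Indeed, let $v_i\geq0$ be disjoint functions in $H^1_0((0,R)^2)$ and let $f_i\geq0$ be their mollifications. The functions $(f_i-\sum_{l\neq i}f_l)_+$ are positive on disjoint open subsets of a slightly larger square, and they converge to $v_i$ in $H^1(\R^2)$. Hence $\mathcal P_2\leq1/\lambda_{\rm hex}$. The hexagonal tiling gives the reverse inequality.

\section{On the optimality of the results}\label{sec:sharp}

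\subsection{The integrability exponents}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega=\{|x|<1,\ x_d>0\}$ and write $x=e^{-t}\theta$, where $t>0$ and $\theta$ lies in the open hemisphere $\Sigma$. Since $d/r+d/s>2$, there is a $\sigma\in[0,2]$ such that $|x|^{-\sigma}\in L^r(\Omega)$ and $|x|^{\sigma-2}\in L^s(\Omega)$. (Take $\sigma=0$ if $r=\infty$ and $\sigma=2$ if $s=\infty$.) Put
$$
b(x):=|x|^{-\sigma}\,,\qquad a(x):=|x|^{2-\sigma}\big(\theta\otimes\theta+\log(e+t)\,(I-\theta\otimes\theta)\big)\,.
$$
Then $|a^{-1}|=|x|^{\sigma-2}$, so the integrability conditions hold. With $\kappa:=(d-\sigma)/2$ and $u=e^{\kappa t}f\in C_c^\infty(\Omega)$, we have $\int_\Omega b\,u^2\,dx=\iint f^2\,d\theta\,dt$ and
$$
h[u]=\int_0^\infty\!\!\int_\Sigma\big((\partial_tf)^2+\kappa^2f^2+\log(e+t)\,|\nabla_\theta f|^2\big)\,d\theta\,dt\,.
$$
Let $0<\mu_1<\mu_2\leq\ldots$ be the Dirichlet eigenvalues of $\Sigma$. Our operator is unitarily equivalent to the direct sum of the operators
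$$
H_l=-\frac{d^2}{dt^2}+\kappa^2+\mu_l\log(e+t)\qquad\text{in}\ L^2(0,\infty)\,,
$$
with a Dirichlet condition at the origin. In particular, its spectrum is discrete.

Let $n_l(\lambda)$ be the number of eigenvalues of $H_l$ not exceeding $\lambda$. It vanishes unless $\mu_l\leq\lambda$, which leaves $O(\lambda^{(d-1)/2})$ values of $l$. Neumann bracketing at $t=e^{\lambda/\mu_l}$ gives $n_l(\lambda)\leq1+\sqrt\lambda\,e^{\lambda/\mu_l}$. Hence
$$
\sum_{l\geq2}n_l(\lambda)=O\big(\lambda^{d/2}e^{\lambda/\mu_2}\big)\,.
$$
Fix $\mu'\in(\mu_1,\mu_2)$. For large $\lambda$, the potential of $H_1$ is at most $\lambda-\pi^2$ on the interval $(0,e^{\lambda/\mu'}-e)$. Dirichlet bracketing gives $n_1(\lambda)\geq e^{\lambda/\mu'}-e-1$. Therefore $\sum_{l\geq2}n_l(\lambda)=o(n_1(\lambda))$.

It follows that the $n$-th eigenvalue of $H_1$ equals $\lambda_k$ for some $k=n+o(n)$. A corresponding eigenfunction is the product of the positive ground state of $\Sigma$ and a function of $t$ that has $n-1$ zeros, by Sturm's theorem. It has $n$ nodal domains, so $\nu_k\geq n$.
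\end{proof}

\subsection{The position of the exceptional indices}

\begin{proof}[Proof of Proposition \ref{nothreshold}]
Let $\delta:=1/(4d)$. Let $\rho$ be the $1$-periodic function that, on $(0,1)$, equals $\delta^{-2}$ for $|t-1/2|<\delta/2$ and $1$ elsewhere. Denote by $\sigma_D$ the first Dirichlet eigenvalue and by $\sigma_N$ the first nonzero Neumann eigenvalue of $-f''=\sigma\rho f$ on $(0,1)$.

The trial function $1-2|t-1/2|$ gives $\sigma_D\leq4\delta(1-\delta)^{-2}$. By the Schwarz inequality on each half of the interval,
$$
\int_0^1\rho\,\big(f-f(\tfrac12)\big)^2\,dt\leq\int_0^{1/2}t\,\rho(\tfrac12+t)\,dt\int_0^1(f')^2\,dt\leq\frac14\int_0^1(f')^2\,dt\,.
$$
Thus $d\,\sigma_D<4\leq\sigma_N$. Put
$$
b(x):=\prod_{i=1}^d\rho(nx_i)\,,\qquad a(x):=b(x)\operatorname{diag}\big(\rho(nx_1)^{-1},\ldots,\rho(nx_d)^{-1}\big)\,.
$$
This pair belongs to $\mathcal C_\Lambda(Q_0)$, and \eqref{eq:problem} becomes $-\sum_i\rho(nx_i)^{-1}\partial_i^2u=\lambda u$.

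Let $f$ be the Dirichlet ground state on $(0,1)$, extended to $\R$ by odd reflections. Then $u=\prod_if(nx_i)$ is an eigenfunction with eigenvalue $\lambda=dn^2\sigma_D$ and with $n^d$ nodal domains. Its restrictions to these domains show that at least $n^d$ eigenvalues do not exceed $\lambda$. In each of the $n^d$ cubes of side length $1/n$ the second Neumann eigenvalue is $n^2\sigma_N>\lambda$. By Neumann bracketing there are therefore exactly $n^d$ such eigenvalues. Hence $\lambda=\lambda_k$ and $\nu_k\geq k$ for $k=n^d$.
\end{proof}

\end{document}
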